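# The decision problem for intuitionistic temporal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the decision problem for intuitionistic temporal logic with *next*, *eventually* and *henceforth* under its standard relational and topological semantics. The logic $\mathsf{ITL^p}$ of persistent posets is $\Pi^1_1$-complete, so it has no recursive axiomatization. The logics of open maps and of homeomorphisms are $\Pi^1_1$-hard. The logic $\mathsf{ITL^e}$ of all dynamic posets is TOWER-complete. The logic of all continuous dynamical systems is decidable under both topological readings of *henceforth*, including Kremer's original one.

## 1. Introduction

### Previous results

Boudou, Diéguez and Fernández-Duque [3] studied two logics in the language with $\bigcirc,\Diamond,\Box$ (see also [2]). The logic $\mathsf{ITL^e}$ is interpreted on posets with a monotone map. For $\mathsf{ITL^p}$, the map must also be backward confluent. They proved that $\mathsf{ITL^e}$ is decidable and that $\mathsf{ITL^p}$ lacks the finite model property. Three decision problems have remained open in this area.

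1. **Persistent and open systems.** The decidability of $\mathsf{ITL^p}$ was left open in [3]. Question 2 of [4] asks whether any of six logics is decidable or computably enumerable: those of persistent posets and of open dynamical systems, each in the full, the $\Box$-free and the $\Diamond$-free language. Zenger's recent thesis [18] still lists the persistent case as open. The classical counterparts are not computably enumerable [9], but, as noted in [4], those proofs do not transfer in any obvious way.

2. **The complexity of $\mathsf{ITL^e}$.** This is called "perhaps the most pressing" question in [3]. The upper bound there is non-elementary, and the authors saw little reason to think it optimal. To my knowledge, the best lower bound was PSPACE, inherited from intuitionistic logic [16].

3. **Continuous systems.** Classical dynamic topological logic is undecidable [10]. Kremer proposed an intuitionistic version in an unpublished note, and its decidability is recorded as open in [4]. That paper also studies a second, stronger reading of $\Box$. Fernández-Duque [7] proved decidability of the $\Box$-free fragment. I know of no earlier decidability result with either reading of $\Box$.

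### New results

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$. TOWER is the class of problems decidable in time $\mathrm{tow}(e(n))$ for some elementary function $e$. Hardness for it is taken under elementary many-one reductions [14].

**Theorem A.** *Let $\mathcal C$ be a class of open systems containing all posets equipped with an order automorphism. Validity over $\mathcal C$ is $\Pi^1_1$-hard, both for $\Box$-free formulas and for $\Diamond$-free formulas. Validity in $\mathsf{ITL^p}$, and in each of these two fragments of it, is $\Pi^1_1$-complete. Satisfiability in $\mathsf{ITL^p}$ is $\Sigma^1_1$-complete.*

This answers all six cases of [4, Question 2] negatively.

**Theorem B.** *Validity and satisfiability in $\mathsf{ITL^e}$ are TOWER-complete. There are non-valid formulas of length $O(k)$ all of whose countermodels have more than $\mathrm{tow}(k)$ worlds.*

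Thus the model bound of [3] is optimal up to a constant factor in the height of the tower.

**Theorem C.** *Validity over all dynamical systems, in the language with $\bigcirc,\Diamond,\Box$, is decidable under either reading of $\Box$. It is TOWER-complete under the strong reading and TOWER-hard under Kremer's weak reading.*

Section 3 proves Theorem A. Section 4 proves Theorem B and the lower bounds in Theorem C. Sections 5–7 give the decision procedures.

## 2. Semantics

Formulas are built from variables and $\bot$ using $\wedge,\vee,\to,\bigcirc,\Diamond,\Box$. A *dynamical system* is a topological space $X$ with a continuous map $S:X\to X$. It is *open* if $S$ is an open map.

A *model* assigns an open set $[\![p]\!]$ to each variable. The connectives $\bot,\wedge,\vee$ denote $\varnothing,\cap,\cup$, and

$$[\![\varphi\to\psi]\!]=\operatorname{int}\big((X\setminus[\![\varphi]\!])\cup[\![\psi]\!]\big),\qquad [\![\bigcirc\varphi]\!]=S^{-1}[\![\varphi]\!],\qquad [\![\Diamond\varphi]\!]=\bigcup_{n\ge0}S^{-n}[\![\varphi]\!].$$

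There are two readings of $\Box$ [4].

* **Weak:** $[\![\Box\varphi]\!]=\operatorname{int}\bigcap_{n\ge 0}S^{-n}[\![\varphi]\!]$.
* **Strong:** $[\![\Box\varphi]\!]$ is the largest open $U\subseteq[\![\varphi]\!]$ that is *invariant*, meaning $S[U]\subseteq U$.

A formula is *valid* over a class of systems if it holds at every point of every model on them. It is *satisfiable* if it holds at some such point.

Neighbourhoods are always open, and preorders carry the topology of up-sets. Dynamical systems on posets are then the dynamic posets, which define $\mathsf{ITL^e}$. The open ones are the persistent posets, which define $\mathsf{ITL^p}$. On posets, both readings of $\Box$ give the usual Kripke clause.

The readings also agree on open systems, since there the weak truth set is invariant. We will often use the fact that preimage under a continuous open map commutes with interior. It is therefore a homomorphism between the Heyting algebras of open sets.

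## 3. Persistent and open systems

We use variables as registers that hold elements of a Heyting algebra. Consider the operation on pairs

$$f(a,b)=(a\vee b,\ b\to a),$$

which generates the Rieger–Nishimura sequence [12]. A counter with value $c$ will be represented by pairs $u,v$ with $u=f^c(v)$. Openness of $S$ lets us compose the equations that hold at different times. Ladder-like frames are a classical tool for encoding machines in intermediate logics; see [5].

### 3.1 Counter machines

A machine has $d$ counters, finitely many states including a distinguished state $q_0$, and a finite set $\Delta$ of transitions $(q,\mathit{op},q')$. Here $\mathit{op}$ is $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$. A decrement requires counter $i$ to be positive, and a zero test requires it to be zero. A *run* is an infinite sequence of transitions executable from some configuration.

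Let $\Delta_0$ be the set of transitions leaving $q_0$. For $1\le i\le d$, let $\Delta_i$ be the set of $\mathrm{zero}_i$ transitions. A sequence of transitions is *fair* if it meets each of $\Delta_0,\dots,\Delta_d$ infinitely often. The next lemma is a variant of a standard result on recurring computations [1].

**Lemma 1.** *The existence of a fair run is $\Sigma^1_1$-hard.*

*Proof.* There is a uniformly computable sequence of trees $T\subseteq\mathbb N^{<\mathbb N}$ for which having an infinite branch is $\Sigma^1_1$-complete [13]. Fix a computable bijection between $\mathbb N$ and $\mathbb N^{<\mathbb N}$. Given $T$, construct a machine that does the following between successive visits to $q_0$.

It empties counters $2,\dots,d$, reads counter 1 as a sequence $\sigma$, and guesses a number $m$. It blocks unless $\sigma m\in T$. If $\sigma m\in T$, it empties counter 1 and moves the code of $\sigma m$ into it.

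Each emptying loop ends with a zero test. So an infinite branch gives a fair run. Conversely, a fair run from any configuration produces an infinite increasing chain in $T$. ∎

### 3.2 The formulas

Take a variable $e_\delta$ for each $\delta\in\Delta$. For each counter take pairs of variables $v_i=(a_i,b_i)$ and $u_i=(a_i',b_i')$. On pairs, $\bigcirc$ acts componentwise, and $\equiv$ denotes the conjunction of the two biconditionals.

For $\delta=(q,\mathit{op},q')$ acting on counter $i$, let $\Theta_\delta$ be the conjunction of:

* $\bigcirc\bigvee\{e_{\delta'}:\delta'\text{ leaves }q'\}$;
* $\bigcirc u_j\equiv u_j$ and $\bigcirc v_j\equiv v_j$, for all $j\ne i$;
* if $\mathit{op}=\mathrm{inc}_i$: $\ \bigcirc u_i\equiv f(u_i)$ and $\bigcirc v_i\equiv v_i$;
* if $\mathit{op}=\mathrm{dec}_i$: $\ b_i\to a_i'$, $\ \bigcirc u_i\equiv u_i$ and $\bigcirc v_i\equiv f(v_i)$;
* if $\mathit{op}=\mathrm{zero}_i$: $\ u_i\equiv v_i$ and $\bigcirc u_i\equiv\bigcirc v_i$.

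With one more variable $g$, and for $0\le r\le d$, put

$$\Theta=\bigvee_\delta e_\delta\ \wedge\bigwedge_{\delta\ne\delta'}\neg(e_\delta\wedge e_{\delta'})\ \wedge\bigwedge_\delta(e_\delta\to\Theta_\delta),\qquad \Psi=\bigvee_i(b_i\to a_i),$$

$$\Theta_g=\Theta\wedge(\Psi\to g)\wedge(g\leftrightarrow\bigcirc g),$$

$$E_r=\bigvee_{\delta\in\Delta_r}e_\delta,\qquad \bar E_r=\bigvee_{\delta\notin\Delta_r}e_\delta,\qquad F=\bigwedge_r\Diamond E_r.$$

The three reductions are

$$\begin{aligned}
\Phi_1&=\big(\Diamond((\Theta_g\wedge F)\to g)\to g\big)\to g,\\
\Phi_2&=\Box\Big(\Theta_g\wedge\bigwedge_r\big(\Box(g\vee\bar E_r)\to g\big)\Big)\to g,\\
\Phi_3&=\Box(\Theta\wedge F)\wedge\neg\Box\Diamond\Psi .
\end{aligned}$$

Note that $\Phi_1$ is $\Box$-free and $\Phi_2$ is $\Diamond$-free.

### 3.3 From models to runs

Fix a model on an open system. A point $x$ *realizes* $\delta_0\dots\delta_{n-1}$ if

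$$S^jx\in[\![\Theta\wedge e_{\delta_j}]\!]\setminus[\![\Psi]\!]\quad\text{for all }j<n.$$

**Lemma 2.** *If every finite prefix of a fair sequence $\delta_0\delta_1\dots$ is realized by some point, then a tail of the sequence is a run.*

*Proof.* By $\Theta$, each transition ends in the state where the next begins. For $n$ after the first $\mathrm{zero}_i$, let $c_i(n)$ be the number of $\mathrm{inc}_i$ minus the number of $\mathrm{dec}_i$ performed before time $n$ and since the latest $\mathrm{zero}_i$ before time $n$. It suffices to show that these values are nonnegative and pass all subsequent tests.

Let $x$ realize an arbitrarily long prefix. Identify two open sets if they agree on a neighbourhood of $x$. This is a congruence of Heyting algebras, and the class of $U$ is $1$ exactly when $x\in U$. Write $\varphi(n)$ for the class of $S^{-n}[\![\varphi]\!]$.

Since $S$ is open, $\varphi\mapsto\varphi(n)$ commutes with all propositional connectives. Also $(\bigcirc\varphi)(n)=\varphi(n+1)$. So, throughout the prefix, the equivalences in $\Theta_{\delta_n}$ are equations in one Heyting algebra, and $b_i(n)\not\le a_i(n)$.

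We prove by induction on $n$ that

$$c_i(n)\ge0\quad\text{and}\quad u_i(n)=f^{c_i(n)}(v_i(n)).\tag{1}$$

This holds immediately after any $\mathrm{zero}_i$. The first component of $f^c(a,b)$ equals $a$ if $c=0$, and is at least $b$ if $c>0$. Hence (1) implies

$$c_i(n)>0\iff b_i(n)\le a_i'(n).$$

If $\delta_n$ is a $\mathrm{zero}_i$, then $a'_i(n)=a_i(n)$, so $c_i(n)=0$ and the test succeeds. If it is a $\mathrm{dec}_i$, then $b_i(n)\le a_i'(n)$, so $c_i(n)>0$, and
$$u_i(n+1)=u_i(n)=f^{c_i(n)-1}(v_i(n+1)).$$
Increments and operations on other counters plainly preserve (1). ∎

**Lemma 3.** *If $\Phi_1$ or $\Phi_2$ fails, or $\Phi_3$ holds, at some point of an open model, then the machine has a fair run.*

*Proof.* In each case we find a sequence to which Lemma 2 applies.

*Suppose $\Phi_1$ fails.* Let $U_0$ be the truth set of its antecedent. We construct transitions $\delta_n$ and open sets $U_0\supseteq U_1\supseteq\cdots$, none contained in $[\![g]\!]$, such that $U_{n+1}\subseteq S^{-n}[\![\Theta_g\wedge e_{\delta_n}]\!]$.

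Given $U_n$, choose $x\in U_n\setminus[\![g]\!]$. As $x\in U_0$, the formula $(\Theta_g\wedge F)\to g$ fails at $S^nx$. The set $S^n[U_n]$ is a neighbourhood of $S^nx$. So some $y\in U_n$ has
$$S^ny\in[\![\Theta_g\wedge F]\!]\setminus[\![g]\!].$$
Since $g\leftrightarrow\bigcirc g$ holds at $S^jy$ for $j<n$, we have $y\notin[\![g]\!]$. Choose $\delta_n$ and times $m_r\ge n$ such that $y$ belongs to

$$U_{n+1}:=U_n\cap S^{-n}[\![\Theta_g\wedge e_{\delta_n}]\!]\cap\bigcap_rS^{-m_r}[\![E_r]\!].$$

This completes the construction. Every point of $U_n\setminus[\![g]\!]$ realizes $\delta_0\dots\delta_{n-1}$. For each chosen $m_r$, the set $U_{m_r+1}$ is nonempty and $\Theta$ makes the $e_\delta$ mutually exclusive, so $\delta_{m_r}\in\Delta_r$. Thus the sequence is fair.

*Suppose $\Phi_2$ fails.* The truth set $U$ of its antecedent is open and invariant, and $U\setminus[\![g]\!]$ is nonempty and invariant. Each $x\in U\setminus[\![g]\!]$ realizes all prefixes of a unique sequence, which we call its trace.

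Fix such an $x$, and fix $n$ and $r$. The points of $U$ that satisfy the same $e_\delta$ as $x$ at all times $j<n$ form a neighbourhood $O$ of $x$. The formula $\Box(g\vee\bar E_r)$ fails at $S^nx$, and $S^n[O]$ is open. So there are $y\in O$ and $m\ge n$ with $S^my\notin[\![g\vee\bar E_r]\!]$. Then $y\notin[\![g]\!]$, and the trace of $y$ meets $\Delta_r$ at time $m$.

Thus any prefix of a trace extends to a prefix of a trace with a further occurrence of $\Delta_r$. Repeating this while cycling through the values of $r$ gives the required sequence.

*Suppose $\Phi_3$ holds at $x$.* The open invariant set $[\![\Box(\Theta\wedge F)]\!]$ contains $x$. It is not contained in $[\![\Diamond\Psi]\!]$, since $\Box\Diamond\Psi$ fails at $x$. Any of its points outside $[\![\Diamond\Psi]\!]$ realizes all prefixes of a fair sequence. ∎

### 3.4 From runs to models

Let $L=\mathbb N\cup\{\infty\}$, ordered by $s\preccurlyeq t$ iff $s=t$ or $t\le s-2$. Its least element is $\infty$. Consider the up-sets

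$$A_n=\{t\in\mathbb N:t<n\},\qquad B_n=\{t\in\mathbb N:t\le n-2\}\cup\{n\}.$$

We have $A_n\cup B_n=A_{n+1}$ and $B_n\setminus A_n=\{n\}$. So the Heyting implication $B_n\to A_n$ is $\{s:s\not\preccurlyeq n\}=B_{n+1}$. Therefore

$$f(A_n,B_n)=(A_{n+1},B_{n+1}),\qquad \infty\notin(B_n\to A_n).\tag{2}$$

**Lemma 4.** *If the machine has a fair run, then there is a model on a poset with an order automorphism, and a point of it at which $\Phi_1$ and $\Phi_2$ fail and $\Phi_3$ holds.*

*Proof.* Let the run be $\delta_0\delta_1\dots$, with counter values $c_i(n)$. Let $y_i(n)$ and $z_i(n)$ be the numbers of $\mathrm{dec}_i$ and $\mathrm{zero}_i$ transitions before time $n$.

Let $W$ be the set of functions $w:\{1,\dots,d\}\times\mathbb N\to L$ that equal $\infty$ at all but finitely many arguments, ordered pointwise. Let $o$ be its least element. Each coordinate projection $W\to L$ is continuous and open. Take $X=W\times\mathbb Z$, with $\mathbb Z$ discrete, and $S(w,n)=(w,n+1)$.

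All variables are false at negative times. On the slice $W\times\{n\}$, for $n\ge0$:

* $e_{\delta_n}$ is true and the other $e_\delta$ are false;
* $g$ is true at $(w,n)$ iff $w\ne o$;
* $v_i$ and $u_i$ are the preimages, under the coordinate $(i,z_i(n))$, of $(A_y,B_y)$ and $(A_{y+c},B_{y+c})$ respectively, where $y=y_i(n)$ and $c=c_i(n)$.

By (2), $\Theta$ holds throughout $W\times\mathbb N$. The coordinate used for counter $i$ changes only at a $\mathrm{zero}_i$, where $\Theta$ does not relate the old and new values. By fairness, $F$ also holds throughout $W\times\mathbb N$.

Again by (2), $\Psi$ fails at $(w,n)$ whenever $w(i,z_i(n))=\infty$ for all $i$. This is always so for $w=o$, so $\Theta_g$ holds on $W\times\mathbb N$. On that set, both $\Diamond((\Theta_g\wedge F)\to g)$ and $\Box(g\vee\bar E_r)$ have the same truth set as $g$. Hence $\Phi_1$ and $\Phi_2$ fail at $(o,0)$.

Finally, $z_i(n)\to\infty$ for every $i$. So, for each $w$, the formula $\Psi$ fails at $(w,n)$ for all large $n$. Thus $[\![\Box\Diamond\Psi]\!]=\varnothing$, and $\Phi_3$ holds at $(o,0)$. ∎

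**Proof of Theorem A.** Lemmas 1, 3 and 4 give the lower bounds.

For the upper bounds, take a point of a persistent model. Close it under $S$, under chosen witnesses for failed implications, and under chosen witnesses for backward confluence. The result is a countable persistent submodel in which all truth values are preserved. The existence of a countable persistent model, with a truth assignment obeying the Kripke clauses and giving a formula a specified value at some point, is a $\Sigma^1_1$ statement. ∎

## 4. The TOWER lower bound

### 4.1 A classical logic inside the intuitionistic one

Consider the classical formulas

$$\alpha::=p\mid\neg p\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid\mathsf X\alpha\mid\mathsf G\alpha\mid\exists p\,\alpha,$$

with bound variables distinct from each other and from the free variables. We evaluate them on finite or infinite words whose letters are truth assignments.

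The empty word satisfies every formula. On a nonempty word, literals refer to the first letter, $\mathsf X$ deletes the first letter, $\mathsf G$ ranges over all suffixes, and $\exists p$ chooses a value of $p$ at every position. Then

$$u\models\alpha\iff\text{every finite prefix of }u\text{ satisfies }\alpha.\tag{3}$$

This follows by induction on $\alpha$. For $\vee$ on an infinite word, one disjunct holds on arbitrarily long prefixes, hence on all prefixes. For $\exists$, use König's lemma.

Give each $p$ two intuitionistic variables $p^0,p^1$. The following translation turns classical truth into intuitionistic failure:

$$p^*=p^0,\qquad(\neg p)^*=p^1,\qquad(\alpha\wedge\beta)^*=\alpha^*\vee\beta^*,\qquad(\alpha\vee\beta)^*=\alpha^*\wedge\beta^*,$$

$$(\mathsf X\alpha)^*=\bigcirc\alpha^*,\qquad(\mathsf G\alpha)^*=\Diamond\alpha^*,\qquad(\exists p\,\alpha)^*=\Box(p^0\vee p^1)\to\alpha^*.$$

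A sentence is *true* if it holds on the infinite word over no variables.

**Lemma 5.** *If a sentence $\alpha$ is true, then $\alpha^*$ fails in a model on a dynamic poset. If $\alpha^*$ fails in any model, under either reading of $\Box$, then $\alpha$ is true.*

*Proof.* Let $W$ be the set of infinite words over finite sets of variables, ordered by extension to more variables. Use $W\times\mathbb N$, with $\mathbb N$ discrete and $S(u,n)=(u,n+1)$. Make $p^b$ true at $(u,n)$ iff $u$ assigns $b$ to $p$ at position $n$.

Suppose $u$ interprets all free variables of $\beta$ and none of its bound variables. By induction on $\beta$, if the suffix of $u$ from position $n$ satisfies $\beta$, then $\beta^*$ fails at $(u,n)$. For $\exists p\,\gamma$, extend $u$ by witnessing values of $p$. At the resulting world $\Box(p^0\vee p^1)$ holds and $\gamma^*$ fails. The other cases are immediate. This proves the first assertion.

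For the second, call a word $u$ *compatible* with a point $x$ if $S^nx\in[\![p^b]\!]$ whenever $u$ assigns $b$ to $p$ at position $n$. With the same convention on variables, we claim:

$$\text{if }x\notin[\![\beta^*]\!]\text{ and }u\text{ is compatible with }x,\text{ then }u\models\beta.\tag{4}$$

By (3), it suffices to prove this for finite $u$. We use induction on $\beta$, and only $\beta=\exists p\,\gamma$ needs comment.

The points compatible with $u$ form a neighbourhood of $x$. It contains a point $y$ at which $\Box(p^0\vee p^1)$ holds and $\gamma^*$ fails. Under either reading, $p^0\vee p^1$ holds along the orbit of $y$. So $u$ can be extended by values of $p$ to a word compatible with $y$. That word satisfies $\gamma$ by the induction hypothesis. ∎

### 4.2 Measuring long distances

We adapt the nested counters of Stockmeyer [17] and of Sistla, Vardi and Wolper [15]. The point is to use only existential propositional quantifiers in positive positions. Boolean combinations of formulas $\mathsf X^jp$ are available, also as antecedents of implications, by pushing negations to the variables.

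Let $N_0=1$ and $N_{k+1}=N_k2^{N_k}$, so that $N_k\ge\mathrm{tow}(k)$.

**Lemma 6.** *One can construct formulas $Y_k(r)$ of length $O(k)$ that hold on an infinite word iff $r$ is true exactly at positions $0,\dots,N_k-1$.*

*Proof.* Take $Y_0(r)=r\wedge\mathsf{XG}\neg r$. For the inductive step, put $N=N_k$ and

$$\mathsf J\gamma:=\mathsf G\big((t\wedge\mathsf X\neg t)\to\mathsf X\gamma\big).$$

Where $Y_k(t)$ holds, $\mathsf J\gamma$ says that $\gamma$ holds exactly $N$ positions later. Write $\oplus$ for exclusive or. Using fresh variables, let $Y_{k+1}(r)$ be $\exists s\,\exists c\,\exists d\,\exists e$ applied to the conjunction of:

1. $s\wedge\mathsf G\,\exists t\,\big[Y_k(t)\wedge\big(s\to(\mathsf{XG}(t\to\neg s)\wedge\mathsf Js)\big)\wedge\big((c\oplus d)\to\mathsf Jc\big)\wedge\big(\neg(c\oplus d)\to\mathsf J\neg c\big)\big]$;
2. $e\wedge\mathsf G(e\to\neg c)\wedge\mathsf G\big((e\wedge\mathsf X\neg s)\to\mathsf Xe\big)$;
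3. $\mathsf G(s\to d)\wedge\mathsf G\big(\mathsf X\neg s\to(\mathsf Xd\leftrightarrow(c\wedge d))\big)$;
4. $r\wedge\mathsf G\big(\mathsf Xr\leftrightarrow(r\wedge\neg(c\wedge d\wedge\mathsf Xs))\big)$.

Clause 1 says that $s$ holds exactly at the multiples of $N$, and that $c_{n+N}=c_n\oplus d_n$ for all $n$. Divide the positions into blocks of length $N$. Clause 2 holds for some $e$ iff $c$ is zero on block $0$. Clause 3 says that $d$ holds iff $c$ holds at all earlier positions of the current block, so $d$ is the carry bit.

Thus clauses 1–3 can be satisfied, and they force block $j$ of $c$ to spell $j\bmod 2^N$, least significant bit first. The first position satisfying $c\wedge d\wedge\mathsf Xs$ is therefore $N2^N-1$. Clause 4 says that $r$ holds exactly up to that position. ∎

### 4.3 Proof of Theorem B

Let a deterministic one-tape machine decide a problem in time $\mathrm{tow}(e(n))$, with $e$ elementary. Given an input of length $n$, choose $k$, elementary in $n$, such that $N=N_k>\mathrm{tow}(e(n))+n+2$.

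Write the computation as an infinite word $\gamma=\#C_0\#C_1\cdots$. Each configuration has length $N-1$, the scanned cell carries the state, and the halting configuration is repeated forever. There is a fixed local rule $\rho$ with $\gamma_{j+N+1}=\rho(\gamma_j,\gamma_{j+1},\gamma_{j+2})$.

Use one variable for each letter. Let $\alpha$ be the existential closure of the conjunction of these conditions:

* exactly one letter holds at each position, and the first $n+2$ letters are those of $\gamma$;
* $\exists t\,\big(Y_k(t)\wedge\mathsf X^{n+2}\mathsf G(t\to\mathit{blank})\wedge\mathsf J\#\big)$;
* $\mathsf G\,\exists t\,\big(Y_k(t)\wedge\bigwedge_{a,b,c}((a\wedge\mathsf Xb\wedge\mathsf{XX}c)\to\mathsf{JX}\rho(a,b,c))\big)$;
* no letter carrying the accepting state ever occurs.

The first three conditions define $\gamma$, so $\alpha$ is true iff the input is rejected. By Lemma 5, the input is accepted iff $\alpha^*$ is valid. This holds over dynamic posets, and over all dynamical systems under either reading. All three validity problems are therefore TOWER-hard.

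For the upper bound, the finite model theorem of [3] says that a formula with $s$ subformulas that is falsifiable on a dynamic poset is falsifiable on one with at most $B(s)$ worlds. The explicit function $B$ given there is bounded by $\mathrm{tow}(O(s))$. Exhaustive search puts $\mathsf{ITL^e}$ in TOWER.

Satisfiability and non-validity reduce to each other. A formula $\varphi$ is satisfiable iff $\neg\varphi$ is not valid. It is not valid iff $\neg{\bigcirc}\varphi$ is satisfiable: add a world, incomparable with all others, whose successor falsifies $\varphi$. Since TOWER is closed under complement, satisfiability is TOWER-complete too.

Finally, $(\exists r\,Y_k(r))^*$ has length $O(k)$ and is not valid. Any countermodel has a point $x$ at which $\Box(r^0\vee r^1)$ holds and $Y_k(r)^*$ fails. Assign $1$ to $r$ at position $n$ iff $S^nx\in[\![r^1]\!]$. This word is compatible with $x$, so by (4) it is $1^{N_k}0^\omega$. Its suffix from position $n$ depends only on $S^nx$. Hence $x,Sx,\dots,S^{N_k}x$ are distinct. ∎

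## 5. Finite certificates for topological models

We now turn to the upper bounds in Theorem C. We use the non-deterministic quasimodels and path spaces of Fernández-Duque [6, 7]. The new ingredients are a fixed-point condition for the strong $\Box$ and a finite quasimodel construction for the weak $\Box$.

### 5.1 Quasimodels

Fix a reading of $\Box$, a formula $\varphi_0$ and its set $\Sigma$ of subformulas. In the weak case, add a symbol $\mathsf H\varphi$ for each $\Box\varphi\in\Sigma$. A *label* is a set of members of $\Sigma$ and of these symbols.

The label $\ell(x)$ of a point of a model consists of the members of $\Sigma$ true at $x$ and, in the weak case, those $\mathsf H\varphi$ for which $\varphi$ holds on the whole orbit of $x$. The set of points labelled $\mathsf H\varphi$ need not be open. We write $\ell_\Sigma$ for $\ell\cap\Sigma$.

A *frame* is a finite labelled preorder satisfying the following conditions for formulas in $\Sigma$.

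* **(F1)** $\ell_\Sigma$ is monotone, no label contains $\bot$, and each label obeys the truth tables of $\wedge$ and $\vee$.
* **(F2)** $\varphi\to\psi\in\ell(w)$ iff every $v\ge w$ with $\varphi\in\ell(v)$ has $\psi\in\ell(v)$.
* **(F3)** In the weak case, $\Box\varphi\in\ell(w)$ iff $\mathsf H\varphi\in\ell(v)$ for all $v\ge w$.

A pair of labels $(l,l')$ is *sensible* if:

* $\bigcirc\varphi\in l$ iff $\varphi\in l'$;
* $\Diamond\varphi\in l$ iff $\varphi\in l$ or $\Diamond\varphi\in l'$;
* in the strong case, $\Box\varphi\in l$ iff $\varphi\in l$ and $\Box\varphi\in l'$;
* in the weak case, $\mathsf H\varphi\in l$ iff $\varphi\in l$ and $\mathsf H\varphi\in l'$.

A relation $R$ between frames is *confluent* if, whenever $wRw'$ and $v\ge w$, there is $v'\ge w'$ with $vRv'$. It is *admissible* if it is confluent and related nodes have sensible pairs of labels. It is a *simulation* if it is confluent and preserves labels. Unions of admissible relations are admissible, and so is a simulation followed by an admissible relation.

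The *targets* are the conditions "$\varphi\in l$ or $\Diamond\varphi\notin l$" for $\Diamond\varphi\in\Sigma$, and, in the weak case, "$\varphi\notin l$ or $\mathsf H\varphi\in l$" for $\Box\varphi\in\Sigma$. An infinite $R$-path is *fulfilling* if its labels meet every target infinitely often. Along any orbit in a model, consecutive labels are sensible and every target is met infinitely often.

The strong case needs one more notion. Fix $\Box\varphi\in\Sigma$. An infinite path $\pi$ *escapes via* a set $B$ of nodes if either

* $\varphi\notin\ell(\pi_n)$ for some $n$, or
* there are $n$ and an infinite $R$-path $\rho$ inside $B$, not necessarily fulfilling, with $\rho_i\ge\pi_{n+i}$ for all $i$.

Let $E_\varphi$ be the least set $B$ that contains the first node of every fulfilling path escaping via $B$. It exists because escaping is monotone in $B$.

A *quasimodel* is a frame $Q$ with an admissible relation $R\subseteq Q\times Q$ such that every node starts a fulfilling path. In the strong case we also require

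* **(E)** if $\Box\varphi\in\Sigma\setminus\ell(w)$, then $w\in E_\varphi$.

It *refutes* $\varphi_0$ if some label omits $\varphi_0$.

Being a quasimodel is decidable in polynomial time. The existence of a fulfilling path is a nonemptiness test for a generalized Büchi automaton. The set $E_\varphi$ is reached in at most $|Q|$ iterations. Each iteration consists of such tests on automata with $O(|Q|^2)$ states, which guess $\pi$ and, from some time on, $\rho$.

**Lemma 7.** *If a quasimodel refutes $\varphi_0$, then $\varphi_0$ is not valid.*

*Proof.* Let $Y$ be the set of fulfilling paths, with basic open sets

$$O_m(\pi)=\{\rho\in Y:\rho_i\ge\pi_i\text{ for all }i\le m\}.$$

The shift $S$ is a continuous map on $Y$.

The map $\pi\mapsto\pi_0$ is continuous, and it is also open. Indeed, given $v\ge\pi_0$, confluence gives a path from $v$ that dominates $\pi_0\dots\pi_m$. It can be continued to a fulfilling path, which lies in $O_m(\pi)$.

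Put $Y_\varphi=\{\pi\in Y:\varphi\in\ell(\pi_0)\}$ and $[\![p]\!]=Y_p$. We prove $[\![\varphi]\!]=Y_\varphi$ by induction on $\varphi\in\Sigma$.

The cases $\bot,\wedge,\vee,\bigcirc$ are immediate. Implication follows from (F2), because preimage under $\pi\mapsto\pi_0$ commutes with interior. Along a fulfilling path, $\Diamond\varphi$ belongs to the first label iff $\varphi$ belongs to some label, and $\mathsf H\varphi$ belongs to the first label iff $\varphi$ belongs to all labels. This settles $\Diamond$. Using (F3) and taking interiors, it also settles the weak $\Box$.

For the strong $\Box$, the set $Y_{\Box\varphi}$ is open, invariant and contained in $Y_\varphi$. Let $U$ be any open invariant subset of $Y_\varphi$. We must show that $U\subseteq Y_{\Box\varphi}$. Let $B$ be the set of first nodes of paths in $Y\setminus U$.

We claim that no $\pi\in U$ escapes via $B$. The first alternative is excluded by invariance. Suppose the second holds, with witnesses $n$ and $\rho$. Choose $m$ with $O_m(S^n\pi)\subseteq U$, and choose $\eta\in Y\setminus U$ starting at $\rho_m$. Then $\rho_0\dots\rho_{m-1}\eta$ belongs to $O_m(S^n\pi)$. Invariance gives $\eta\in U$, a contradiction.

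By the claim and the minimality of $E_\varphi$, we have $E_\varphi\subseteq B$. Now let $\pi\in Y\setminus Y_{\Box\varphi}$. Either some label on $\pi$ omits $\varphi$, or all labels on $\pi$ omit $\Box\varphi$. In the latter case $\pi$ lies inside $B$ by (E), and we can take $\rho=\pi$. In both cases $\pi$ escapes via $B$, so $\pi\notin U$. ∎

It remains to find a refuting quasimodel of computably bounded size for each non-valid $\varphi_0$. **From now on, fix a model on $(X,S)$ in which $\varphi_0$ fails somewhere.**

### 5.2 Finite images and types

An *image* is a continuous label-preserving surjection $h:X\to A$, where $A$ is a finite labelled preorder on which $\ell_\Sigma$ is monotone.

**Lemma 8.** *If $h:X\to A$ is an image, then $A$ is a frame.*

*Proof.* Every label is the label of a point. Together with monotonicity, this gives (F1) and the left-to-right directions of (F2) and (F3).

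If $\varphi\to\psi$ fails at $x$, the neighbourhood $\{y:h(y)\ge h(x)\}$ contains a point satisfying $\varphi$ but not $\psi$. If the weak $\Box\varphi$ fails at $x$, the same neighbourhood contains a point whose label omits $\mathsf H\varphi$. The images of these points are the required witnesses. ∎

The next construction is a version of the labelled trees up to simulation used in [3, 7]. Let $\Lambda$ be a finite poset of *colours*. A *pattern* of colour $c$ is a pair $(c,T)$, where $T$ is a set of patterns of colours strictly above $c$. There are finitely many patterns.

For a continuous map $\lambda:X\to\Lambda$, define

$$K^\lambda_{(c,T)}=\operatorname{cl}\Big(\lambda^{-1}(c)\cap\bigcap_{t\in T}K^\lambda_t\Big),\qquad\tau_\lambda(x)=\{t:x\in K_t^\lambda\}.$$

A *type* is a set $\tau_\lambda(x)$, for any such $\lambda$ and $x$. Order types by $w\le v$ iff $w\supseteq v$. Each $\tau_\lambda$ is continuous, because the finitely many sets $K^\lambda_t$ are closed.

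By continuity of $\lambda$, every pattern in $\tau_\lambda(x)$ has colour at least $\lambda(x)$. Moreover $(\lambda(x),\varnothing)\in\tau_\lambda(x)$. So every type $w$ has a least colour $\mathrm{col}(w)$, the map $\mathrm{col}$ is monotone, and $\mathrm{col}(\tau_\lambda(x))=\lambda(x)$.

Say that $x$ *$\lambda$-carries* $w$ if $\lambda(x)=\mathrm{col}(w)$ and $w\subseteq\tau_\lambda(x)$.

**Lemma 9.** *If $x$ $\lambda$-carries $w$, and $v\ge w$ is a type, then every neighbourhood of $x$ contains a point that $\lambda$-carries $v$.*

*Proof.* Write $v=\tau_\mu(y)$ and $c=\mu(y)$. Let $T$ be the set of patterns in $v$ of colour strictly above $c$. Then $(c,T)\in v\subseteq\tau_\lambda(x)$. So every neighbourhood of $x$ contains a point $z$ with $\lambda(z)=c$ and $T\subseteq\tau_\lambda(z)$.

Each remaining member of $v$ has the form $(c,T')$. Since $K^\mu_{(c,T')}\subseteq K^\mu_t$ for all $t\in T'$, we have $T'\subseteq T$. Hence $(c,T')\in\tau_\lambda(z)$ as well. ∎

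## 6. The strong reading

**Proposition 10.** *Under the strong reading, $\varphi_0$ is refuted by a quasimodel of size at most $\mathrm{tow}(O(|\Sigma|))$.*

*Proof.* Take $\Lambda=(\mathcal P(\Sigma),\subseteq)$, $\lambda=\ell$ and $\tau=\tau_\lambda$. Let $Q=\tau[X]$, labelled by colours. It is a frame by Lemma 8, and some label omits $\varphi_0$.

If $n_j$ counts the patterns of height at most $j$, then $n_{j+1}\le2^{|\Sigma|+n_j}$. Heights are at most $|\Sigma|+1$, which gives the size bound.

Put $wRw'$ if some $x$ carries $w$ and has $\tau(Sx)=w'$. The labels of such a pair are sensible. If $v\ge w$, apply Lemma 9 to the neighbourhood $\{z:\tau(Sz)\ge w'\}$ of $x$. This gives $z$ with $v\,R\,\tau(Sz)\ge w'$. So $R$ is admissible. For each $x$, the sequence $\pi^x=(\tau(S^nx))_n$ is a fulfilling path starting at $\tau(x)$.

It remains to verify (E). Fix $\Box\varphi\in\Sigma$ and let

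$$D=\{x:\pi^x\text{ escapes via }E_\varphi\}.$$

Directly from the definitions,

$$\tau[D]\subseteq E_\varphi,\qquad X\setminus[\![\varphi]\!]\subseteq D,\qquad S^{-1}D\subseteq D,\qquad S\big[D\cap[\![\varphi]\!]\big]\subseteq D.\tag{5}$$

We show that $D$ is closed. Let $x\in\operatorname{cl}D$. If the orbit of $x$ leaves $[\![\varphi]\!]$, then $x\in D$. Otherwise, for each $m$, continuity gives $y\in D$ such that

$$S^iy\in[\![\varphi]\!]\quad\text{and}\quad\tau(S^iy)\ge\tau(S^ix)\qquad(i\le m).$$

By (5), all these nodes $\tau(S^iy)$ lie in $E_\varphi$. So there are arbitrarily long paths inside $E_\varphi$ that dominate initial segments of $\pi^x$. König's lemma gives an infinite one, and hence $x\in D$.

By (5), $X\setminus D$ is now an open invariant subset of $[\![\varphi]\!]$. So every $x\notin[\![\Box\varphi]\!]$ lies in $D$ and has $\tau(x)\in E_\varphi$. This is (E). ∎

## 7. Kremer's weak reading

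The labels $\mathsf H\varphi$ are not monotone, so they cannot serve as colours. However, $\mathsf H\varphi$ holds at $x$ iff $\varphi$ holds for the first $k$ steps and $\mathsf H\varphi$ holds at $S^kx$. The first condition is open, and the second can be read from a previously constructed image. This lets us represent orbit segments of all lengths in one finite frame.

Disjoint unions below have no order relations between their parts.

**Lemma 11.** *For every image $h:X\to A$ there are a frame $P$, an image $h':X\to A'$, and an admissible relation $R\subseteq(A'\sqcup P)\times(P\sqcup A)$ such that:*

1. *every node of $P$ has an $R$-path to $A$;*
2. *for all $x\in X$ and $k\ge1$, some $R$-path from $h'(x)$ has labels $\ell(x),\ell(Sx),\dots,\ell(S^kx)$;*
3. *$|P|$ and $|A'|$ are bounded by a computable function of $|A|$ and $|\Sigma|$.*

*Proof.* **Colours.** Write $[a]=\{b:a\le b\le a\}$ for the cluster of $a\in A$. Let $\Lambda$ be the product of three copies of $(\mathcal P(\Sigma),\subseteq)$ and the poset of clusters of $A$. For $k\ge1$, the map

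$$\lambda_k(x)=\Big(\ell_\Sigma(x),\ \bigcap_{j<k}\ell_\Sigma(S^jx),\ \bigcup_{j<k}\ell_\Sigma(S^jx),\ [h(S^kx)]\Big)$$

is continuous. Write $\tau_k=\tau_{\lambda_k}$. As $\Lambda$ does not depend on $k$, all the $\tau_k$ take values in one finite set of types.

Say that $a\in A$ *fits* a colour $(M,I,J,C)$ if $a\in C$ and $\mathsf H\varphi\in\ell(a)$ whenever $\Box\varphi\in J$. Two facts follow from the definitions:

* $h(S^kx)$ fits $\lambda_k(x)$;
* if $k\ge2$ and $a$ fits $\lambda_k(x)$, then $a$ fits $\lambda_{k-1}(Sx)$.

**The frame $P$.** Let

$$P=\{(\tau_k(x),a):k\ge1,\ x\in X,\ a\text{ fits }\lambda_k(x)\},$$

preordered by the first component alone. If $\mathrm{col}(w)=(M,I,J,C)$, set

$$\ell(w,a)=M\cup\{\mathsf H\varphi\in\ell(a):\varphi\in I\}.$$

The maps $p_k(x)=(\tau_k(x),h(S^kx))$ from $X$ to $P$ are continuous and preserve labels.

The $\Sigma$-parts of the labels are monotone and come from points. This gives (F1) and the left-to-right direction of (F2).

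Suppose $\Box\varphi\in\ell(\tau_k(x),a)$. Then $\Box\varphi$ holds at $x$, so $\varphi\in I$ and $\Box\varphi\in J$. Since $a$ fits, $\mathsf H\varphi\in\ell(\tau_k(x),a)$. With monotonicity, this gives the left-to-right direction of (F3).

For the converse directions at $(\tau_k(x),a)$, choose a witness $y$ in the neighbourhood $\{y:\tau_k(y)\ge\tau_k(x)\}$, as in Lemma 8. Then $p_k(y)$ is a witness in $P$. So $P$ is a frame.

**Edges from $P$.** Whenever $(w,a)\in P$ and $x$ $\lambda_k$-carries $w$, put an edge

$$(w,a)\ R\ (\tau_{k-1}(Sx),a)\quad\text{if }k\ge2,\qquad\qquad(w,a)\ R\ a\quad\text{if }k=1.$$

Following the orbit of $x$ leads from $(\tau_k(x),a)$ to $a$ in $k$ steps, which proves assertion 1. Writing $p_0=h$, we also have

$$p_k(x)\ R\ p_{k-1}(Sx)\qquad(k\ge1).\tag{6}$$

Each edge is sensible. Its endpoints have $\Sigma$-parts $\ell_\Sigma(x)$ and $\ell_\Sigma(Sx)$; for $k=1$ this uses that $\ell_\Sigma$ is constant on clusters. The source contains $\mathsf H\varphi$ iff $\mathsf H\varphi\in\ell(a)$ and $\varphi$ holds at $S^jx$ for $0\le j<k$. The other endpoint contains it under the same condition with $1\le j<k$. This gives the clause for $\mathsf H$.

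For confluence, take an edge from $(w,a)$ given by $x$ and $k$, and let $(v,b)\ge(w,a)$. By Lemma 9, every neighbourhood of $x$ contains a point $z$ that $\lambda_k$-carries $v$.

* If $k\ge2$, choose such a $z$ with $\tau_{k-1}(Sz)\ge\tau_{k-1}(Sx)$. It gives the required edge from $(v,b)$.
* If $k=1$, any such $z$ gives an edge from $(v,b)$ to $b$. We have $b\ge a$ because $\mathrm{col}(v)\ge\mathrm{col}(w)$.

**The image $A'$.** Put $h'(x)=\{p_k(x):k\ge1\}\subseteq P$ and $A'=h'[X]$. Label $h'(x)$ by the common label $\ell(x)$ of its members. Put $\sigma\le\sigma'$ if every member of $\sigma$ lies below some member of $\sigma'$. Then $\ell_\Sigma$ is monotone on $A'$.

To see that $h'$ is continuous at $x$, choose finitely many indices $k$ whose values $p_k(x)$ exhaust $h'(x)$. The set of $y$ with $p_k(y)\ge p_k(x)$ for these indices is a neighbourhood of $x$ on which $h'(y)\ge h'(x)$. So $h'$ is an image.

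By the definition of the order, the relation $\{(\sigma,p):p\in\sigma\}$ is a simulation from $A'$ to $P$. Extend $R$ by putting $\sigma Rq$ whenever $pRq$ for some $p\in\sigma$. The result is admissible, and (6) gives assertion 2.

Finally, the number of types is computably bounded in $|\Lambda|\le2^{3|\Sigma|}|A|$, and $|A'|\le2^{|P|}$. This gives assertion 3. ∎

We will iterate Lemma 11 and close the resulting chain into a cycle. For this we use Kruskal's theorem, which was applied to classical logics of this kind in [6, 8]. Write $A\trianglelefteq B$ if there is a simulation from $A$ to $B$ whose domain is all of $A$.

**Lemma 12.** *Every infinite sequence of frames $A_0,A_1,\dots$ has indices $i<j$ with $A_i\trianglelefteq A_j$.*

*Proof.* Associate with a frame the finite tree of its strictly increasing sequences of clusters. The empty sequence is the root and receives a special label. Label every other sequence by the set of labels occurring in its last cluster.

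These tree labels come from a finite set. By Kruskal's theorem [11], for some $i<j$ there is a map $\theta$ from the $i$-th tree to the $j$-th that preserves labels and the ancestor order.

Relate $a\in A_i$ to $b\in A_j$ if $\ell(a)=\ell(b)$ and, for some nonempty sequence $s$, the nodes $a$ and $b$ belong to the last clusters of $s$ and $\theta(s)$ respectively. Every $a$ is related to some $b$.

Suppose $a$ is related to $b$ through $s$, and $a'\ge a$. Let $s'=s$ if $[a']=[a]$, and otherwise let $s'$ be $s$ followed by $[a']$. The last cluster of $\theta(s')$ contains a node $b'$ with the label of $a'$. Then $b'\ge b$, and $a'$ is related to $b'$. ∎

**Proposition 13.** *Under the weak reading, $\varphi_0$ is refuted by a quasimodel whose size is bounded by a computable function of $\varphi_0$.*

*Proof.* Start with the image $A_0=\ell[X]$, preordered by inclusion of $\Sigma$-parts. Applying Lemma 11 to $A_r$ gives $P_r$, $A_{r+1}$ and $R_r$. By Lemma 12, there are $i<j$ and a simulation $Z$ witnessing $A_i\trianglelefteq A_j$. Let

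$$Q=A_i\sqcup P_i\sqcup A_{i+1}\sqcup\dots\sqcup P_{j-1}\sqcup A_j.$$

This is a frame, and some label omits $\varphi_0$. Let $R$ be the union of $R_i,\dots,R_{j-1}$ and the relation "$Z$ followed by $R_{j-1}$". It is admissible.

By Lemma 11(2), every node of $A_r$ with $i<r\le j$ can follow the labels of some orbit for any prescribed finite time. Through $Z$, so can every node of $A_i$. By Lemma 11(1), every other node can reach one of these nodes. Hence every node has a successor and can reach every target. Concatenating such paths gives a fulfilling path from every node. So $(Q,R)$ is a quasimodel.

For the size bound, Lemma 11(3) gives numbers $\beta(r)\ge|A_r|,|P_r|$ that are computable from $\varphi_0$ and $r$. Call a sequence of frames $B_0,\dots,B_{n-1}$ *bad* if $|B_r|\le\beta(r)$ for all $r$ and there are no $i<j$ with $B_i\trianglelefteq B_j$.

Up to isomorphism, the bad sequences form a finitely branching tree. It has no infinite branch by Lemma 12, so it is finite. Exhaustive search therefore finds an $n$ for which no bad sequence of length $n$ exists. In the construction above we may then take $j<n$, so that $|Q|\le2\sum_{r<n}\beta(r)$. ∎

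**Proof of Theorem C.** By Lemma 7 and Propositions 10 and 13, a formula is not valid iff it has a refuting quasimodel within the stated size bound. Exhaustive search decides this. In the strong case the search takes time $\mathrm{tow}(O(|\varphi_0|))$. Both lower bounds were proved in Section 4.3. ∎

The exact complexity of the weak logic is not determined here. Theorem C also treats the two readings of $\Box$ separately, and does not cover formulas that mix them.
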